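\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the phase transition and the central limit theorem
for spiked Fisher matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

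\begin{abstract}
Let $S_1$ and $S_2$ be sample covariance matrices from two large-dimensional
populations whose covariance matrices differ by a matrix of fixed rank. Wang
and Yao described the phase transition of the extreme eigenvalues of
$F=S_2^{-1}S_1$ and gave a central limit theorem for the outliers, for
non-Gaussian data and spikes of any multiplicity. We give a short proof of
both theorems. We count the eigenvalues above a deterministic level by the law
of inertia. Fixed levels give the phase transition, and levels within
$O(p^{-1/2})$ of the outlier location give the central limit theorem. The
variance is obtained by differentiating a projection identity. The only
results taken from random matrix theory are the classical limits for matrices
without spikes.
\end{abstract}

\section{Introduction}

Let $S_1$ and $S_2$ be sample covariance matrices, with $T$ and $n$ degrees of
freedom, from $p$-variate populations with covariances $\Sigma_1$ and
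$\Sigma_2$. The classical comparisons of the two populations use the
eigenvalues of the Fisher matrix $F=S_2^{-1}S_1$. If $\Sigma_1=\Sigma_2$ and
$p,n,T$ grow proportionally, their empirical distribution tends to the law
found by \citet{Wachter80}. A difference $\Sigma_1-\Sigma_2$ of fixed rank $M$
leaves this limit unchanged, but it can move a few extreme eigenvalues. One
then calls $F$ a {\em spiked Fisher matrix}.

The name comes from the one-sample model of \citet{Johnstone01}. For that
model, the phase transition is due to \citet{BBP05} and \citet{BaikSilv06},
and the central limit theorem (CLT) for real data to \citet{Paul07} and
\citet{BaiYao08}; see \citet{JohnYang18} for an exposition. For two samples,
\citet{NadSilv10} studied the limits of the largest eigenvalues, building on
the one-sample spiked theorem. \citet{DJO14} obtained the limits and the CLT
for Gaussian data and simple spikes, using rotational invariance.
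\citet{WangYao17} treated non-Gaussian data, large and small spikes, and
arbitrary multiplicities. More general covariance structures, which we do not
consider, are studied by \citet{JHH19}, \citet{XZZ20} and \citet{JHBL22}.

The proof of Wang and Yao evaluates an $M\times M$ determinant at a random
eigenvalue. Separate arguments give the outliers, the threshold and the
subcritical case. For the CLT they expand four random matrix functions,
evaluate five integrals against the Wachter law and use a Skorokhod
representation. \citet{JHBL22} follow the same scheme and add an invariance
principle.

In this paper we reprove the two main results of \citet{WangYao17}, their
Theorems 3.1 and 4.1 (all references are to the arXiv version of April 2015).
The proof is shorter for three reasons.
\begin{enumerate}
\item We count eigenvalues above a {\em deterministic} level. If the level is
written as $\phi(x)$, where $\phi$ maps a spike to its outlier, the relevant
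Schur complement tends to a positive multiple of $xI_M-\Omega$, where $\Omega$
is the matrix of spikes. Locations, multiplicities and the threshold can all
be read from this limit, including in the critical case.
\item The same count on the scale $p^{-1/2}$ gives the CLT. No function is
evaluated at a random eigenvalue, and no preliminary rate for the eigenvalues
is needed.
\item The four matrix functions are, up to scalar factors, the blocks of one
matrix $K$, which is a projection times a diagonal matrix. Hence $\tr K^2$ and
its weighted versions are determined by the derivative of $K$, and one
integral is enough.
\end{enumerate}
Apart from textbook probability and linear algebra, we use only
Proposition~\ref{prop:null} below. It concerns matrices without spikes, and
the original proof relies on it too. We prove the limit theorems for quadratic
forms that we need. We also prove that the error in the centring is
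$o_P(p^{-1/2})$, which the original argument uses without an estimate. The
printed statements need three qualifications, on moments, on zero eigenvalues
and on the centring; Remarks \ref{rem:A}, \ref{rem:zero} and \ref{rem:centre}
explain why.

Several devices are borrowed. The block partition is that of Wang and Yao.
Writing $\la S_2-S_1$ as one Gram matrix with signed weights appears in
\citet{DJO14}. The inertia formula is due to \citet{Haynsworth68} and is a
standard way of counting eigenvalues in linear algebra. \citet{BaikSilv06}
also deduce limits from counts, which they take from the exact separation
theorem. Deterministic levels on the fluctuation scale are used by
\citet{BGM11}, and the rescaling of one block by $p^{1/4}$ occurs in
\citet{JHBL22}. Lemma~\ref{lem:diag} combines the removal of one column, as in
\citet{SilvBai95}, with the simplest case of fluctuation averaging
\citep[see][]{EKY13}.

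Section~\ref{sec:model} fixes the model. The phase transition is proved in
Section~\ref{sec:phase} and the CLT in Section~\ref{sec:clt}.
Section~\ref{sec:joint} records the joint limit for different spikes. Three
lemmas are proved in Appendix~\ref{sec:lemmas}.

\section{The spiked Fisher matrix and preliminary results}\label{sec:model}

As in \citet{WangYao17}, let
\[
 S_2=\frac1nZZ^*,\qquad S_1=\frac1T\Sigma_p^{1/2}WW^*\Sigma_p^{1/2},\qquad
 \Sigma_p=\begin{pmatrix}\Omega&0\\0&I_{p-M}\end{pmatrix},
\]
where $Z$ is $p\times n$, $W$ is $p\times T$ and, as $p\to\infty$,
\[
 y_p=p/n\to y\in(0,1),\qquad c_p=p/T\to c\in(0,\infty).
\]
The fixed $M\times M$ covariance matrix $\Omega$ has eigenvalues
$a_1>\dots>a_k>0$, the {\em spikes}, all different from $1$, with
multiplicities $n_1,\dots,n_k$. Let $U=(U_1,\dots,U_k)$ be orthogonal with
$\Omega U_i=a_iU_i$. Let $J_i$ be the set of the $n_i$ positions occupied by
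$a_i$ in the decreasing list of eigenvalues of $\Sigma_p$. The eigenvalues of
$F=S_2^{-1}S_1$ are $l_{p,1}\ge\dots\ge l_{p,p}$. We assume throughout:
\begin{itemize}
\item[(A)] $Z$ and $W$ are upper left corners of two infinite arrays of
jointly independent real variables with mean $0$ and variance $1$. For some
constant $C$ and some variable $\xi_0$ with $\E\xi_0^4<\infty$, every entry
$\xi$ satisfies $P(|\xi|>t)\le CP(|\xi_0|>t)$ for all $t>0$.
\end{itemize}

\begin{remark}\label{rem:A}
Condition (A) holds if each array is i.i.d.\ with a finite fourth moment, the
two laws being possibly different. Wang and Yao refer to moment conditions in
their introduction without listing them in their Theorem 3.1, and they use
i.i.d.\ entries in the proof of their CLT. The fourth moment cannot be
dropped. If $W$ is i.i.d.\ without it, then $\limsup\|S_1\|=\infty$ almost
surely \citep{BSY88}, so that $l_{p,1}\ge\|S_1\|/\|S_2\|$ is unbounded for
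Gaussian $Z$.
\end{remark}

Put
\[
 \ga=\frac1{1-y},\qquad h=\sqrt{c+y-cy},\qquad a_\pm=\ga(1\pm h),\qquad
 b_1=a_-^2,\qquad b=a_+^2 .
\]

\begin{proposition}\label{prop:null}
Suppose that there are no spikes, that is, $\Sigma_p=I_p$. Almost surely:
\begin{itemize}
\item[(i)] the empirical spectral distribution of $F$ tends to the Wachter law
$F_{c,y}$, which has mass $(1-1/c)_+$ at $0$ and density
\[
 \frac{(1-y)\sqrt{(b-t)(t-b_1)}}{2\pi t(c+yt)},\qquad b_1<t<b;
\]
\item[(ii)] the extreme eigenvalues of $S_2$ tend to $(1\pm\sqrt y)^2$;
\item[(iii)] $l_{p,1}\to b$ and, if $c\ne1$, $l_{p,p\wedge T}\to b_1$.
\end{itemize}
\end{proposition}

For (i) see \citet[Chapter 4]{BS10}. For i.i.d.\ arrays, (ii) is the theorem
of \citet{BaiYin93}, and (iii) is that of \citet{BS98,BS99}, applied
conditionally on $Z$ with population matrix $S_2^{-1}$. \citet{CSBD11} extend
the latter theorem, which also contains (ii), to independent entries with
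dominated tails as in (A).

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms,
and $\nu(B)$ for the number of negative eigenvalues of a symmetric matrix $B$.
A bound $O(\cdot)$ on a random quantity holds almost surely for large $p$,
while $O_P$ and $o_P$ refer to probability. If $B$ is symmetric and nonrandom
and $\xi$ is a vector of distinct entries of the arrays, expanding the square
gives
\begin{equation}\label{eq:var}
 \E\,\xi^*B\xi=\tr B,\qquad
 \var(\xi^*B\xi)=2\tr B^2+\sum_j(\E\xi_j^4-3)B_{jj}^2\le C\|B\|_F^2 .
\end{equation}

\section{Phase transition of the extreme eigenvalues}\label{sec:phase}

Define two functions and the set of supercritical values:
\[
 \phi(x)=\frac{\ga x(x-1+c)}{x-\ga},\qquad \beta(x)=1+\frac c{x-1},\qquad
 \cS=\{x>0:\ |x-\ga|>\ga h\}.
\]
With $u=\ga(x-\ga)$ and $\sigma=\ga^2h=(b-b_1)/4$ we have
\begin{equation}\label{eq:jouk}
 \phi(x)=\frac{b+b_1}2+u+\frac{\sigma^2}u .
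\end{equation}
Thus $\phi(a_+)=b$, $\phi(a_-)=b_1$, and $\phi'>0$ on $\cS$. Note that
$a_-=(1-c)/(1+h)<1<a_+$. So $\cS$ consists of $(a_+,\infty)$ and, if $c<1$,
of $(0,a_-)$. The function $\phi$ maps these intervals onto $(b,\infty)$ and
$(0,b_1)$, and $\beta>0$ on both.

\begin{theorem}\label{th:phase}
For every spike $a_i$ and every $j\in J_i$, the eigenvalue $l_{p,j}$ converges
almost surely to
\[
 \la_i=\begin{cases}
 \phi(a_i),& a_i\in\cS,\\
 b,& 1<a_i\le a_+,\\
 b_1,& a_-\le a_i<1 .
 \end{cases}
\]
When $c>1$ and $a_i<1$, the index $j$ is to be replaced by $j-(p-T)$.
\end{theorem}

\begin{remark}\label{rem:zero}
The last sentence is not in the original statement, but it is necessary. For
$c>1$ the last $p-T$ eigenvalues vanish although $b_1>0$, so one must count
from the smallest nonzero eigenvalue.
\end{remark}

\begin{proof}
{\bf Step 1: a counting identity.}
Split $Z$ and $W$ into their first $M$ rows $Z_1,W_1$ and their other $p-M$
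rows $Z_2,W_2$. Let $P_1$ and $P_2$ be the projections of $\R^{n+T}$ on the
first $n$ and the last $T$ coordinates. For $\la>0$ put
\[
 X=(Z_1,\ \Omega^{1/2}W_1),\qquad Y=(Z_2,\ W_2),\qquad
 D=\frac\la nP_1-\frac1TP_2,\qquad H=YDY^* .
\]
Then
\[
 \la S_2-S_1=\begin{pmatrix}XDX^*&XDY^*\\ YDX^*&H\end{pmatrix}.
\]
Let $\mu_1\ge\dots\ge\mu_{p-M}$ be the eigenvalues of the Fisher matrix formed
from $Z_2$ and $W_2$, to which Proposition~\ref{prop:null} applies. If $\la$
is none of them, $H$ is invertible and its Schur complement is
\[
 Q(\la)=XKX^*,\qquad K=K(\la)=D-DY^*H^{-1}YD .
\]
The matrix $\la S_2-S_1$ is congruent both to
$\la I-S_2^{-1/2}S_1S_2^{-1/2}$ and, by block elimination, to $\diag(Q,H)$.
In the same way $\nu(H)=\#\{j:\mu_j>\la\}$. Sylvester's law of inertia gives
\begin{equation}\label{eq:count}
 \#\{j:\ l_{p,j}>\la\}=\#\{j:\ \mu_j>\la\}+\nu(Q(\la)).
\end{equation}
In particular $l_{p,j+M}\le\mu_j\le l_{p,j}$.

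\medskip\noindent{\bf Step 2: the limit of $Q$.}
Let $\la$ range over a compact subset of $\phi(\cS)$. By
Proposition~\ref{prop:null}(ii) and (iii), $\|Y\|^2=O(p)$ and there is a
$\delta>0$ such that, almost surely for large $p$,
\begin{equation}\label{eq:gap}
 H\succeq\delta I\quad\text{if }\la>b,\qquad\quad
 H\preceq-\delta I\quad\text{if }\la<b_1 .
\end{equation}
Hence $\|K\|=O(1/p)$. Put $g_p(\la)=p^{-1}\sum_j\mu_j/(\la-\mu_j)$. Since
$\tr(H^{-1}W_2W_2^*/T)=pg_p$ and $\tr(H^{-1}\la Z_2Z_2^*/n)=p-M+pg_p$, we have
$\tr KP_1=\la\alpha_p$ and $\tr KP_2=-\beta_p$, where
\begin{equation}\label{eq:ab}
 \alpha_p=1-y_p(1+g_p)+M/n,\qquad \beta_p=1+c_pg_p .
\end{equation}
Let $\cF$ be generated by the rows of the two arrays after the $M$-th. The
matrix $K$ is $\cF$-measurable and $X$ is independent of $\cF$, so
\begin{equation}\label{eq:mean}
 \E(Q(\la)\mid\cF)=\la\alpha_pI_M-\beta_p\Omega .
\end{equation}

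By Proposition~\ref{prop:null}, almost surely $g_p$ and $g_p'$ converge
locally uniformly on $\phi(\cS)$ to $g(\la)=\int t(\la-t)^{-1}dF_{c,y}(t)$ and
its derivative. Lemma~\ref{lem:int} gives $g(\phi(x))=1/(x-1)$, and the
definition of $\phi$ can be written as
\begin{equation}\label{eq:phi}
 \phi(x)\Big\{1-y\Big(1+\frac1{x-1}\Big)\Big\}=x\Big(1+\frac c{x-1}\Big).
\end{equation}
Therefore, at $\la=\phi(x)$ with $x\in\cS$,
\begin{equation}\label{eq:ablim}
 \la\alpha_p\to x\beta(x),\qquad \beta_p\to\beta(x).
\end{equation}
Given $\cF$, each entry of $Q$ is a quadratic form in the entries of
$(Z_1,W_1)$ whose matrix has norm $O(1/p)$. By Lemma~\ref{lem:quad}(i),
\begin{equation}\label{eq:Qlim}
 Q(\phi(x))\longrightarrow\beta(x)\,(xI_M-\Omega)\qquad\text{almost surely}.
\end{equation}

\medskip\noindent{\bf Step 3: conclusion.}
Let $x\in\cS$ be different from the spikes and take $\la=\phi(x)$ in
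\eqref{eq:count}. For large $p$, the first term on the right is $0$ if $x>1$
and $p-M$ if $x<1$. By \eqref{eq:Qlim}, the second is the number of
eigenvalues of $\Omega$ above $x$. Their sum is the number of eigenvalues of
$\Sigma_p$ above $x$. So almost surely, for large $p$ and $j\in J_i$,
\begin{equation}\label{eq:sep}
 l_{p,j}>\phi(x)\quad\Longleftrightarrow\quad a_i>x .
\end{equation}
We use this for a countable dense set of $x$. If $a_i\in\cS$, letting $x$ tend
to $a_i$ from both sides gives $l_{p,j}\to\phi(a_i)$. If $1<a_i\le a_+$,
letting $x\downarrow a_+$ gives $\limsup l_{p,j}\le b$. If $a_-\le a_i<1$ and
$c<1$, letting $x\uparrow a_-$ gives $\liminf l_{p,j}\ge b_1$; for $c=1$ this
holds because $b_1=0$. The opposite bounds follow from $l_{p,j}\ge\mu_j$ and
$l_{p,j}\le\mu_{j-M}$ respectively, since the Wachter density is positive on
$(b_1,b)$. Finally, if $c>1$ and $a_i<1$, then
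$\mu_T\le l_{p,j-(p-T)}\le\mu_{T-2M}$, and both bounds tend to $b_1$ by
Proposition~\ref{prop:null}(i) and (iii).
\end{proof}

\section{Central limit theorem for the outlier eigenvalues}\label{sec:clt}

For a spike $a_i\in\cS$, with $\la_i=\phi(a_i)$, define the positive constants
\begin{align*}
 \Delta_i&=\frac{\beta(a_i)}{\phi'(a_i)}
 =\frac{(1-a_i-c)(1+a_i(y-1))^2}{(a_i-1)(-1+2a_i+c+a_i^2(y-1))},\\
 \theta_i&=\la_i(y\la_i+ca_i)\Delta_i
 =\frac{a_i^2(a_i+c-1)^2(cy-c-y)}{-1+2a_i+c+a_i^2(y-1)},\\
 \omega_i&=(c+y)a_i^2\beta(a_i)^2=\frac{a_i^2(a_i+c-1)^2(c+y)}{(a_i-1)^2}.
\end{align*}
The expressions on the right are those of Wang and Yao. They follow from the
shorter ones by substituting
\[
 \phi'(a)=\frac{(1-y)a^2-2a+1-c}{((1-y)a-1)^2},\qquad
 y\phi(a)+ca=\frac{h^2a(a-1)}{(1-y)a-1}.
\]
Let $\phi_p$ be the function $\phi$ with $(c_p,y_p)$ in place of $(c,y)$.

\begin{theorem}\label{th:clt}
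Suppose that all entries of $Z$ and $W$ have the same fourth moment $v_4$, and
let $a_i\in\cS$. Then the vector
\[
 \big(\sqrt p\,\{l_{p,j}-\phi_p(a_i)\},\ j\in J_i\big)
\]
converges in distribution to the decreasingly ordered eigenvalues of
$-U_i^*RU_i/\Delta_i$. Here $R$ is a symmetric $M\times M$ matrix whose
entries on and above the diagonal are independent centred Gaussian variables,
of variance $2\theta_i+(v_4-3)\omega_i$ on the diagonal and $\theta_i$ above
it.
\end{theorem}

\begin{remark}\label{rem:centre}
Wang and Yao write the centring as $\phi(a_i)$. By Theorem~\ref{th:clt}, this
is correct exactly when $\sqrt p\{\phi_p(a_i)-\phi(a_i)\}\to0$, for instance
when $c_p-c$ and $y_p-y$ are $o(p^{-1/2})$. In general $\phi_p$ is needed, as
noted by \citet{DJO14} and \citet{JHBL22}. The original hypothesis of equal
third moments is not used.
\end{remark}

\begin{proof}
Write $a=a_i$, $\hat\la=\phi_p(a)$, $Y_1=(Z_1,W_1)$ and $V=P_1+aP_2$. For
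$\la$ near $\la_i$ put
\begin{equation}\label{eq:A}
 A(\la)=V^{1/2}K(\la)V^{1/2},\qquad
 \tau_p(\la)=\tr A(\la)=\la\alpha_p-a\beta_p ,
\end{equation}
and $R_p(\la)=\sqrt p\,\{Y_1A(\la)Y_1^*-\tau_p(\la)I_M\}$. Since
$U_i^*X=U_i^*Y_1V^{1/2}$,
\begin{equation}\label{eq:block}
 \sqrt p\,U_i^*Q(\la)U_i=\sqrt p\,\tau_p(\la)I_{n_i}+U_i^*R_p(\la)U_i .
\end{equation}
By Step 2 of the preceding proof, $\tau_p$ converges locally uniformly, along
with its derivative, to the function $\tau$ given by
$\tau(\phi(x))=\beta(x)(x-a)$. Note that $\tau(\la_i)=0$ and
$\tau'(\la_i)=\Delta_i$.

\medskip\noindent{\bf Step 1: convergence of $R_p(\hat\la)$ to $R$.}
The matrix $\Pi=KD^{-1}=I-DY^*H^{-1}Y$ satisfies $\Pi^2=\Pi$, so
$KD^{-1}K=K$. Differentiating the definition of $K$ in $\la$ gives
$K'=\Pi D'\Pi^*$. As $D'=P_1/n$ and $D^{-1}=(n/\la)P_1-TP_2$, these two
identities say that
\begin{equation}\label{eq:ward}
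 nKP_1K=\la^2K',\qquad TKP_2K=\la K'-K .
\end{equation}
Consequently, at $\la=\hat\la$ and almost surely,
\begin{equation}\label{eq:theta}
 p\tr A^2=p\tr(VKVK)=\la(y_p\la+c_pa)\tau_p'-c_pa\tau_p
 \longrightarrow\theta_i .
\end{equation}
Lemma~\ref{lem:diag}(i) gives $p\sum_jA_{jj}^2\to\omega_i$ in probability.

Let $B$ be a symmetric $M\times M$ matrix. Given $\cF$, the variable
$\tr BR_p(\hat\la)$ is a centred quadratic form in the entries of $Y_1$, with
matrix $\sqrt p\,B\otimes A$. By \eqref{eq:var}, its conditional variance
tends in probability to
\[
 2\theta_i\tr B^2+(v_4-3)\omega_i\sum_mB_{mm}^2=\var(\tr BR).
\]
Every subsequence has a further subsequence along which this convergence is
almost sure, and there Lemma~\ref{lem:quad}(ii) applies conditionally on
$\cF$. By the Cram\'er--Wold theorem, $R_p(\hat\la)\to R$ in distribution.

\medskip\noindent{\bf Step 2: counting on the scale $p^{-1/2}$.}
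Put $G_p=-U_i^*R_p(\hat\la)U_i/\Delta_i$. Let $j$ be the $r$-th element of
$J_i$ and let $\zeta_p$ be the $r$-th largest eigenvalue of $G_p$. By Step 1
it suffices to prove that
\begin{equation}\label{eq:exp}
 \sqrt p\,(l_{p,j}-\hat\la)=\zeta_p+o_P(1).
\end{equation}

Fix $t\in\R$ and take $\la=\hat\la+t/\sqrt p$. Lemma~\ref{lem:diag}(ii) and
the mean value theorem give $\sqrt p\,\tau_p(\la)=t\Delta_i+o_P(1)$. By
\eqref{eq:ward}, $\|K'\|=O(1/p)$. Hence $\|A(\la)-A(\hat\la)\|_F=O(1/p)$, and
$R_p(\la)-R_p(\hat\la)=o_P(1)$ by \eqref{eq:var}. So \eqref{eq:block} equals
$\Delta_i(tI-G_p)+o_P(1)$.

Also by \eqref{eq:var}, $Q(\la)$ differs by $O_P(p^{-1/2})$ from the matrix
\eqref{eq:mean}, which is diagonal in the basis $U$. Let $U_\perp$ consist of
the columns of $U$ outside $U_i$, and let $\Gamma=(p^{1/4}U_i,\ U_\perp)$. Then
\begin{equation}\label{eq:cong}
 \Gamma^*Q(\la)\Gamma=
 \begin{pmatrix}\Delta_i(tI-G_p)&0\\
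 0&\beta(a)\,U_\perp^*(aI-\Omega)U_\perp\end{pmatrix}+o_P(1).
\end{equation}
The lower block is fixed and invertible, with $s=n_1+\dots+n_{i-1}$ negative
eigenvalues. By \eqref{eq:count}, for large $p$ we have $l_{p,j}>\la$ if and
only if $\nu(Q(\la))\ge s+r$, and $\nu(Q(\la))=\nu(\Gamma^*Q(\la)\Gamma)$.
Apply Weyl's inequality to \eqref{eq:cong}. For each $\eps>0$, with
probability tending to one,
\[
 \zeta_p>t+\eps\ \Longrightarrow\ \sqrt p\,(l_{p,j}-\hat\la)>t,\qquad
 \zeta_p<t-\eps\ \Longrightarrow\ \sqrt p\,(l_{p,j}-\hat\la)\le t .
\]
Since $\zeta_p$ is tight, using this at finitely many points $t$ spaced
$\eps$ apart proves \eqref{eq:exp}.
\end{proof}

\section{Joint distribution of the outliers}\label{sec:joint}

The approximation \eqref{eq:exp} holds in probability, so it also gives the
joint limit for different spikes. Such a limit is stated, with the proof
omitted, in Theorem 6.1 of \citet{WangYao17}.

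\begin{theorem}
The convergence in Theorem~\ref{th:clt} holds jointly over all $a_i\in\cS$.
The limits are the ordered eigenvalues of $-\Xi_i/\Delta_i$, where the
symmetric matrices $\Xi_i$ are centred and jointly Gaussian. For symmetric
$n_i\times n_i$ matrices $C_i$ and $B_i=U_iC_iU_i^*$,
\[
 \var\Big(\sum_i\tr C_i\Xi_i\Big)=2\sum_i\theta_i\tr C_i^2
 +(v_4-3)(c+y)\sum_{m=1}^M\Big(\sum_ia_i\beta(a_i)(B_i)_{mm}\Big)^2 .
\]
\end{theorem}

\begin{proof}
Let $A_i$ be the matrix $A(\hat\la)$ for the spike $a_i$. Repeat Step 1 of the
last proof for the quadratic form with matrix $\sqrt p\sum_iB_i\otimes A_i$.
Since $B_iB_{i'}=0$ for $i\ne i'$, the first term of the variance in
\eqref{eq:var} has no cross products, and \eqref{eq:theta} gives its limit.
Lemma~\ref{lem:diag}(i) gives the limit of the second term. Conclude by
\eqref{eq:exp}.
\end{proof}

\appendix
\section{Three lemmas}\label{sec:lemmas}

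\begin{lemma}\label{lem:int}
For $x\in\cS$ we have
$\displaystyle\int\frac{t}{\phi(x)-t}\,dF_{c,y}(t)=\frac1{x-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:jouk} and the Stieltjes transform of the semicircle law,
\[
 \frac1{2\pi}\int_{b_1}^b\frac{\sqrt{(b-t)(t-b_1)}}{\phi(x)-t}\,dt
\]
is whichever of $u$ and $\sigma^2/u$ has the smaller modulus. For $x\in\cS$
this is $\sigma^2/u$. For $x=1$ it is $u_1=\ga(1-\ga)=-\ga^2y$, because $y<h$.
Since $c+yt=y\{t-\phi(1)\}$, partial fractions show that the required integral
equals
\[
 \frac{\sigma^2/u-u_1}{\ga y\{\phi(x)-\phi(1)\}}
 =\frac{\sigma^2/u-u_1}{\ga y(u-u_1)\{1-\sigma^2/(uu_1)\}}
 =\frac{-u_1}{\ga y(u-u_1)}=\frac1{x-1}.\qedhere
\]
\end{proof}

The next lemma and its martingale proof are standard; compare \citet{KP01}.

\begin{lemma}\label{lem:quad}
Let $\xi$ be the vector of the $M(n+T)$ entries of $(Z_1,W_1)$. Let $B=B_p$ be
symmetric and nonrandom with $\|B\|=O(1/p)$, and put $\chi=\xi^*B\xi-\tr B$.
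\begin{itemize}
\item[(i)] $\chi\to0$ almost surely.
\item[(ii)] If $p\var\chi\to v$, then $\sqrt p\,\chi\to N(0,v)$ in
distribution.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be the strictly lower triangular part of $B$. Then $\chi$ is the sum
of the martingale differences
\[
 \chi_j=B_{jj}(\xi_j^2-1)+2\xi_j(L\xi)_j .
\]
Each row of $L$ has length at most $\|B\|$, so
$\E\{\xi_j(L\xi)_j\}^4=O(p^{-4})$.

(i) By Burkholder's inequality, a sum of $O(p)$ martingale differences with
fourth moments $O(p^{-4})$ has fourth moment $O(p^{-2})$, and so tends to $0$
almost surely. This applies to $\sum_j\xi_j(L\xi)_j$ and, for fixed $\ell$, to
the centred version of $\sum_jB_{jj}\xi_j^2\mathbf 1_{\{|\xi_j|\le\ell\}}$.
The rest of $\chi$ is bounded in modulus by $Cp^{-1}\sum_j(\psi_j+\E\psi_j)$,
where $\psi_j=\xi_j^2\mathbf 1_{\{|\xi_j|>\ell\}}$. The $\psi_j$ have bounded
variances and means $O(\ell^{-2})$. By Kolmogorov's strong law along each of
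the $2M$ rows, the upper limit of this bound is $O(\ell^{-2})$. Let
$\ell\to\infty$.

(ii) We may assume $v>0$. By the martingale CLT
\citep[Theorem 35.12]{Bill95}, it suffices that the differences
$\sqrt p\,\chi_j$ satisfy Lindeberg's condition and that the sum of their
conditional variances tends to $v$ in probability. The first holds because the
variables $(p\chi_j)^2$ are uniformly integrable, by (A) and the fourth moment
bound above. The sum of the conditional variances is
\[
 p\sum_jB_{jj}^2(\E\xi_j^4-1)+4p\sum_jB_{jj}(\E\xi_j^3)(L\xi)_j
 +4p\,\xi^*L^*L\xi .
\]
Its mean is $p\var\chi$, and by \eqref{eq:var} its standard deviation is at
most $Cp\|L\|\|B\|_F$. Halving the index set repeatedly writes $L$ as a sum of
$O(\log p)$ matrices, each made of submatrices of $B$ with disjoint rows and
disjoint columns. So $\|L\|\le C\|B\|\log p$, and the standard deviation is
$O(p^{-1/2}\log p)$.
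\end{proof}

\begin{lemma}\label{lem:diag}
Let $a\in\cS$, and evaluate $A$ and $\tau_p$ of \eqref{eq:A} at
$\la=\phi_p(a)$. Put $\kappa_j=y$ for $j\le n$ and $\kappa_j=-c$ for $j>n$.
Then
\[
 \text{\rm(i)}\quad
 \frac1p\sum_{j=1}^{n+T}\{pA_{jj}-a\beta(a)\kappa_j\}^2=o_P(1),
 \qquad\qquad\text{\rm(ii)}\quad \tau_p=O_P(1/p).
\]
\end{lemma}

\begin{proof}
Write $H=\sum_jd_j\eta_j\eta_j^*$, where $\eta_j$ is the $j$-th column of $Y$
and $d_j=D_{jj}$. Let $H_j$ and $H_{jr}$ be this sum without the indicated
terms. By a {\em block} we mean one of the index sets $\{j\le n\}$ and
$\{j>n\}$.

\medskip\noindent{\bf Step 1: all the $H_j$ satisfy \eqref{eq:gap}.}
Fix an integer $\ell$. Delete from $Z_2$, or from $W_2$, the columns in one
residue class modulo $\ell$. Proposition~\ref{prop:null} applies to each of
the $2\ell$ reduced pairs, with $n$ or $T$ multiplied by $1-1/\ell+o(1)$. The
edges $b_1,b$ are continuous in $(c,y)$. So if $\ell$ is large enough, the
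$2\ell$ corresponding partial sums of $H$ satisfy \eqref{eq:gap}, after
decreasing $\delta$. Each $H_j$ lies between $H$ and one of these partial sums
in the semidefinite order. Hence, almost surely for large $p$, \eqref{eq:gap}
holds for all the $H_j$ at once.

\medskip\noindent{\bf Step 2: averaging.}
The function $f(t)=t/\max(t^2,\delta^2)$ is bounded and Lipschitz, and
$f(H_j)=H_j^{-1}$ on the event of Step 1. For symmetric $B,\tilde B$ with
eigenpairs $(s_j,u_j)$ and $(\tilde s_r,\tilde u_r)$,
\[
 \|f(B)-f(\tilde B)\|_F^2
 =\sum_{j,r}\{f(s_j)-f(\tilde s_r)\}^2(u_j^*\tilde u_r)^2
 \le C\|B-\tilde B\|_F^2 .
\]
Put $\eps_j=d_j\{\eta_j^*f(H_j)\eta_j-\tr f(H_j)\}$, and for $r\ne j$ define
$\eps_j^{(r)}$ in the same way with $H_{jr}$ in place of $H_j$. By
\eqref{eq:var},
\[
 \E\eps_j^2\le C/p,\qquad
 \E(\eps_j-\eps_j^{(r)})^2\le Cd_j^2d_r^2\,\E\|\eta_r\|^4\le C/p^2 .
\]
Both $\eps_j$ and $\eps_j^{(r)}$ have mean zero given the columns other than
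$\eta_j$, and $\eps_r^{(j)}$ does not depend on $\eta_j$. The same holds with
$j$ and $r$ exchanged. Therefore
\[
 \E\eps_j\eps_r=\E(\eps_j-\eps_j^{(r)})(\eps_r-\eps_r^{(j)})=O(p^{-2}).
\]
It follows that $\sum\eps_j$ and $\sum\eps_j^2$ over either block are
$O_P(1)$.

\medskip\noindent{\bf Step 3: conclusion.}
Let $\rho_j=K_{jj}/d_j$ and $m=p^{-1}\tr H^{-1}$. The $\rho_j$ are uniformly
$O(1)$. Their averages over the two blocks are $\alpha_p$ and $\beta_p$, which
have nonzero limits by \eqref{eq:ablim}. The matrix $H_j^{-1}-H^{-1}$ has rank
at most one and norm at most $2/\delta$, so its trace is bounded. The
Sherman--Morrison formula now gives, uniformly in $j$,
\[
 1/\rho_j=1+d_j\eta_j^*H_j^{-1}\eta_j=w+e_j,\qquad e_j=\eps_j+O(1/p),
\]
where $w=1+\la y_pm$ on the first block and $w=1-c_pm$ on the second.
Averaging $w\rho_j=1-e_j\rho_j$ over a block shows that $1/w$ has the same
limit in probability as the average of the $\rho_j$. Moreover
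\[
 \rho_j-\frac1w=-\frac{e_j\rho_j}w=-\frac{e_j}{w^2}+\frac{e_j^2\rho_j}{w^2}.
\]
By Step 2, the sums over each block satisfy
\begin{equation}\label{eq:rho}
 \sum(\rho_j-1/w)^2=O_P(1),\qquad \sum(\rho_j-1/w)=O_P(1).
\end{equation}
The first bound and \eqref{eq:ablim} prove (i), because $pA_{jj}$ equals
$\la y_p\rho_j$ on the first block and $-ac_p\rho_j$ on the second.

Write $\simeq$ for equality up to $O_P(1/p)$. The second bound in
\eqref{eq:rho} says that $\alpha_p(1+\la y_pm)\simeq1$ and
$\beta_p(1-c_pm)\simeq1$. By \eqref{eq:ab}, this means
$\la\alpha_pm\simeq1+g_p$ and $\beta_pm\simeq g_p$. Eliminating $m$ gives
\[
 \la\alpha_p\simeq x_p\beta_p,\qquad\text{where } x_p=1+1/g_p\to a .
\]
On the other hand, \eqref{eq:ab} and the identity \eqref{eq:phi} for $\phi_p$
give $\phi_p(x_p)\alpha_p\simeq x_p\beta_p$. So
$\phi_p(x_p)\simeq\la=\phi_p(a)$. Since $\phi_p'$ is bounded away from zero
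near $a$, we get $x_p\simeq a$. Hence $\tau_p=\la\alpha_p-a\beta_p\simeq0$,
which is (ii).
\end{proof}

\end{document}
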